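\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\case}[1]{\medskip\noindent\textit{Case #1:}}

\begin{document}
\title{Linear separation in hypergraphs:\\ rank three is local, rank four is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hypergraph is threshold if a linear weight function separates the vertex sets that contain a hyperedge from those that do not. Threshold graphs have a simple structure, but the known polynomial time recognition algorithms for threshold hypergraphs rely on linear programming, and it has long been asked whether this can be avoided. We show that the answer changes between hyperedges of size three and hyperedges of size four. A hypergraph of rank at most three is threshold if and only if it is $2$-asummable. Thus its obstructions have at most six vertices, and weights can be found by shortest path computations. In contrast, the solution set of every system $Ax>0$ is a linear image of the set of separating weights of a $4$-uniform hypergraph that can be built from $A$ in logarithmic space. Recognizing $4$-uniform threshold hypergraphs is therefore equivalent to linear programming feasibility and is $\mathsf{P}$-complete. The same dichotomy follows for positive Boolean functions and for connected-domishold and total domishold split graphs.

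\medskip
\noindent{\bf Math.~Subj.~Class.}~(2020): 05C65, 05C69, 05C75, 06E30, 68Q17, 90C05
\end{abstract}

\section{Introduction}

\subsection{Background}

The problem of deciding when a monotone property of sets can be expressed by one linear inequality appears in the theories of Boolean functions~\cite{CH,Muroga}, of voting games~\cite{TZ}, and of graphs and hypergraphs~\cite{ChvHam,Golumbic}. Two general answers are known. Chow~\cite{Chow} and Elgot~\cite{Elgot} characterized threshold functions by an infinite sequence of conditions, called $k$-asummability for $k=2,3,\dots$. Peled and Simeone~\cite{PS} showed that a positive function given by its prime implicants can be tested in polynomial time by solving a linear program.

For graphs much more is true. By the theorem of Chv\'atal and Hammer~\cite{ChvHam}, a graph is threshold exactly when it has no induced $2K_2$, $P_4$ or $C_4$, that is, when it is $2$-asummable. The condition for $k=2$ is also sufficient for functions of at most eight variables~\cite{Muroga}. It is not sufficient in general: a counterexample due to Gabelman has nine variables and prime implicants of sizes three and four (see~\cite[Theorem~9.15]{CH} and~\cite[Appendix]{CM}). Taylor and Zwicker~\cite{TZ} showed that no fixed $k$ suffices, using examples whose prime implicants grow with $k$. See~\cite{FFK} for a survey.

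Golumbic~\cite{Golumbic} proposed three extensions of threshold graphs to uniform hypergraphs and asked for their characterization. Reiterman et al.~\cite{RRST} showed that the three notions differ and characterized the weakest one; see also~\cite{KR,DO}. The strongest one, which corresponds to threshold Boolean functions, is the subject of this paper.

\subsection{Aims and motivation}

Chiarelli and Milani\v c~\cite{CMtotal,CM} studied the graphs whose total dominating sets, or whose connected dominating sets, can be separated from all other sets by a linear inequality. Both properties amount to the thresholdness of a derived hypergraph, and every hypergraph already arises from a split graph. Their work thus leads back to two old questions.

First, how far does the structural theory of threshold graphs extend to hypergraphs? Second, is there a ``purely combinatorial'' polynomial time recognition algorithm, one that does not solve a linear program? The second question is recorded as open in~\cite{CH} and in~\cite[Remark~2.5]{CM}. One proposed algorithm turned out to be incomplete~\cite{SSW}.

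We address both questions for every bound on the size of the hyperedges.

\subsection{The definitions}

A \emph{hypergraph} $\HH=(V,E)$ consists of a finite set $V$ and a family $E$ of non-empty subsets of $V$, the \emph{hyperedges}. Its \emph{rank} is the largest size of a hyperedge, and it is \emph{$r$-uniform} if all hyperedges have size $r$. A set of vertices is \emph{dependent} if it contains a hyperedge and \emph{independent} otherwise. We write $w(X)=\sum_{x\in X}w(x)$.

\begin{definition}
A hypergraph is \emph{threshold} if there are $w:V\to\R_{\ge0}$ and $t\ge 0$ such that a set $X\subseteq V$ is dependent if and only if $w(X)>t$. The pair $(w,t)$ is a \emph{separating structure}.
\end{definition}

\begin{definition}
A \emph{certificate of length $s\ge 1$} consists of dependent sets $X_1,\dots,X_s$ and independent sets $Y_1,\dots,Y_s$, repetitions allowed, such that each vertex lies in as many of the $X_i$ as of the $Y_i$. A hypergraph is \emph{$k$-asummable} if it has no certificate of length at most $k$.
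\end{definition}

\begin{example}
In the path with edges $12$, $23$, $34$, the dependent sets $\{1,2\},\{3,4\}$ and the independent sets $\{1,3\},\{2,4\}$ form a certificate. A separating structure would give both $w(V)>2t$ and $w(V)\le 2t$.
\end{example}

\subsection{Overview of results}

\begin{enumerate}[1)]
\item {\bf Rank at most three: a characterization.}

A hypergraph of rank at most three is threshold if and only if it is $2$-asummable (Theorem~\ref{thm:three}). Equivalently, all its induced subhypergraphs on at most six vertices are threshold. This extends the Chv\'atal--Hammer theorem and solves Golumbic's problem for $3$-uniform hypergraphs in its strongest version. Gabelman's example shows that the bound on the rank is best possible.

\item {\bf Rank four: a universality theorem.}

For every integer matrix $A$ there is a $4$-uniform hypergraph whose separating weights map linearly onto $\{x:Ax>0\}$ (Theorem~\ref{thm:universal}). Its number of vertices is linear in the bit size of $A$. There are also minimal non-threshold $4$-uniform hypergraphs on $n$ vertices that are $2^{\Omega(n)}$-asummable (Theorem~\ref{thm:long}).

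\item {\bf Algorithmic aspects.}

In rank at most three there is a purely combinatorial algorithm for recognition and for computing weights (Theorem~\ref{thm:alg}). In every larger rank, recognition is equivalent to linear programming feasibility under logarithmic space reductions (Theorem~\ref{thm:hard}). The words ``purely combinatorial'' have no formal definition, so we do not claim that such an algorithm is impossible there. We prove that every recognition algorithm, after a simple translation of the input, is an algorithm for general linear programming feasibility.

\item {\bf Consequences for domination.}

The necessary condition for connected-domishold graphs given in~\cite{CM} is sufficient when all minimal cutsets have at most three vertices. With minimal cutsets of size four, recognition is $\mathsf P$-complete already for split graphs (Corollaries~\ref{cor:easy} and~\ref{cor:hard}).
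\end{enumerate}

Some of our tools have precedents. The shortening of cycles in Section~\ref{sec:proof} is in the spirit of Scott's proof~\cite{Scott} of the Scott--Suppes theorem on semiorders. Universality theorems for linear programming are known for two-commodity flows~\cite{Itai} and three-way transportation problems~\cite{DLO}. K\"uhne~\cite{Kuhne} proved that all rational hyperplane arrangements occur as minors of the arrangements defined by all $0/1$ vectors. Our construction attaches one disc for each inequality, as in the presentation complex of a group; Ding et al.~\cite{DKPZ} use two-dimensional complexes in a related way to encode linear equations. The additional difficulty here is that a hypergraph prescribes an inequality for \emph{every} set of vertices, and all of these must be chosen without knowing a solution.

\medskip
\noindent{\bf Structure of the paper.} Section~\ref{sec:prelim} collects known results. Sections~\ref{sec:three} and~\ref{sec:four} treat rank at most three and rank at least four. Algorithms and complexity are discussed in Section~\ref{sec:algo}, and domination in Section~\ref{sec:dom}. A technical lemma used in Section~\ref{sec:three} is proved in Section~\ref{sec:proof}.

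\section{Preliminaries}\label{sec:prelim}

\subsection{Hypergraphs and Boolean functions}

We write $[n]=\{1,\dots,n\}$. The subhypergraph \emph{induced} by $U\subseteq V$ has vertex set $U$ and all hyperedges contained in $U$. It inherits every separating structure by restriction.

The dependent sets of a hypergraph are the true points of a positive Boolean function, whose prime implicants are the minimal hyperedges. They are also the winning coalitions of a simple game. All our results can be read in either language.

\begin{theorem}[Chow~\cite{Chow}, Elgot~\cite{Elgot}]\label{thm:CE}
A hypergraph is threshold if and only if it has no certificate.
\end{theorem}

\begin{theorem}[Peled and Simeone~\cite{PS}]\label{thm:PS}
Threshold hypergraphs, given by their lists of hyperedges, can be recognized in polynomial time.
\end{theorem}

\begin{lemma}\label{lem:edges}
A hypergraph that is not $2$-asummable has a certificate of length two in which $X_1$ and $X_2$ are hyperedges.
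\end{lemma}

\begin{proof}
Certificates of length one do not exist. In a certificate of length two, shrink each $X_i$ to a hyperedge. For every element removed, remove the same element from one of the sets $Y_j$.
\end{proof}

\subsection{Graphs}

A graph is \emph{connected-domishold} (\emph{CD}) if there are non-negative vertex weights and a threshold such that the sets whose weight is at least the threshold are precisely the connected dominating sets. \emph{Total domishold} (\emph{TD}) graphs are defined in the same way from total dominating sets.

A \emph{cutset} is a vertex set whose removal leaves a disconnected graph. Let $\mathcal C(G)$ be the hypergraph of inclusion-minimal cutsets of $G$, and $\mathcal N(G)$ the hypergraph of inclusion-minimal open neighborhoods. The \emph{split-incidence graph} of $(V,E)$ has clique $V$ and independent set $E$, with each hyperedge adjacent to its elements.

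\begin{theorem}[Chiarelli and Milani\v c~\cite{CMtotal,CM}]\label{thm:CM}
Let $G$ be a connected graph with at least two vertices.
\begin{enumerate}
\item $G$ is CD if and only if $\mathcal C(G)$ is threshold, and TD if and only if $\mathcal N(G)$ is threshold.
\item If $G$ is split, then it is CD if and only if it is TD. This can be tested in polynomial time.
\item A hypergraph is threshold if and only if its split-incidence graph is CD.
\end{enumerate}
\end{theorem}

\section{Hypergraphs of rank at most three}\label{sec:three}

\begin{theorem}\label{thm:three}
For a hypergraph $\HH$ of rank at most three, the following are equivalent:
\begin{enumerate}
\item $\HH$ is threshold.
\item Every induced subhypergraph of $\HH$ with at most six vertices is threshold.
\item $\HH$ is $2$-asummable.
\end{enumerate}
\end{theorem}

The implication $1\Rightarrow2$ is clear, and $2\Rightarrow3$ follows from Lemma~\ref{lem:edges}. For the rest of this section, $\HH$ is a $2$-asummable hypergraph of rank at most three with $n$ vertices. We may assume that it has a hyperedge. We will assign weights to its vertices in blocks, from heavy to light, with each block on a much smaller scale than the previous one.

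\subsection{Ordering the vertices}

For disjoint sets $S$ and $T$, write $S\succ T$ if there is a set $Z$, disjoint from both, such that $Z\cup S$ is dependent and $Z\cup T$ is independent. We will use $2$-asummability in the following standard form.

\begin{lemma}\label{lem:exchange}
If $S\succ T$, the set $Z'$ is disjoint from $S\cup T$, and $Z'\cup T$ is dependent, then $Z'\cup S$ is dependent.
\end{lemma}

\begin{proof}
Otherwise $Z\cup S$, $Z'\cup T$ and $Z\cup T$, $Z'\cup S$ form a certificate.
\end{proof}

In particular, if $\{x\}\succ\{y\}$, then $x$ lies in more dependent sets than $y$. We can therefore number the vertices $1,\dots,n$ so that $\{y\}\not\succ\{x\}$ whenever $x<y$.

To avoid boundary cases, we add isolated vertices $n+1,n+2,\dots$. A set $X$ of positive integers is dependent if $X\cap[n]$ is. Lemma~\ref{lem:exchange} remains valid, and all weight functions will have finite support. Put $L_p=\{p+1,p+2,\dots\}$. We have:
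\begin{enumerate}[(O1)]
\item A dependent set stays dependent when one of its elements is replaced by a smaller vertex outside the set.
\item A set with at least three elements is dependent if and only if its three smallest elements form a dependent set.
\end{enumerate}
Property (O2) follows from (O1) and the bound on the rank. We use (O1) without further mention.

Call a vertex $p$ a \emph{break} if $\{p+1,p+2\}\not\succ\{p\}$. Every $p\ge n$ is a break.

\begin{lemma}\label{lem:break}
Let $p$ be a vertex.
\begin{enumerate}[(i)]
\item If $p$ is a break, $h<p$, and $\{h\}\cup L_p$ is dependent, then $\{h,p\}$ is dependent.
\item If $p$ is not a break, $Z$ avoids $p,p+1,p+2$, and $Z\cup\{p\}$ is dependent, then $Z\cup\{p+1,p+2\}$ is dependent.
\item If $p$ is not a break, $x<y<p$, and $\{x,y,p\}$ is dependent, then $\{x,y,p+1\}$ is dependent.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the set $\{h,p+1,p+2\}$ is dependent by (O2), and the definition of a break applies. Part (ii) is an instance of Lemma~\ref{lem:exchange}. Part (iii) follows from (ii) and (O2).
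\end{proof}

The next lemma describes how pairs of vertices behave on the scale of a third vertex $z$. Its proof is postponed to Section~\ref{sec:proof}.

\begin{lemma}[Pair Lemma]\label{lem:pair}
For every vertex $z$ there is a function $u:[z-1]\to\R$ such that, for every two-element set $P\subseteq[z-1]$:
\begin{enumerate}[(1)]
\item if $P\cup\{z\}$ is dependent, then $u(P)>-1$;
\item if $P\cup\{z\}$ is independent, then $u(P)<-1$;
\item if $P\cup L_z$ is dependent, then $u(P)\ge0$;
\item if $P$ is independent, then $u(P)\le0$.
\end{enumerate}
\end{lemma}

\subsection{The first block}

We say that $(w,t)$ \emph{weakly separates} $\HH$ if $w(X)\ge t$ for all dependent $X$ and $w(X)\le t$ for all independent $X$. A set of weight exactly $t$ is \emph{tight}.

\begin{definition}
An \emph{$m$-approximation} is a weakly separating pair $(w,t)$ such that $w$ is positive on $[m]$ and zero on $L_m$, and every tight subset of $[m]$ has one or two elements.
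\end{definition}

Suppose that $w$ is replaced by $w+\varepsilon v$, where $v$ has finite support and $\varepsilon>0$ is small. Then positive weights stay positive, and every set that was not tight stays strictly on its side of $t$. So only the tight sets have to be examined.

\begin{lemma}\label{lem:start}
There is an $m$-approximation for some $m\ge1$.
\end{lemma}

\begin{proof}
The set $\{1,2,3\}$ is dependent. Let $q$ be the largest integer such that $\{q-2,q-1,q\}$ is dependent, and put
\[
(a,b,c,d,e,f)=(q-3,\,q-2,\,q-1,\,q,\,q+1,\,q+2).
\]
All triples in $[d]$ are dependent, and $L_b=\{c,d,e,\dots\}$ is independent by (O2). In each case below we define $w$ on $[m]$ and set it to zero on $L_m$.

\case{1} $q=3$, or $\{a,b\}$ is dependent.

All pairs in $[b]$ are dependent. Take $m=b$, $w=1$ on $[m]$, and $t=1$.

\case{2} Some $m\in\{c,d\}$ is a break.

For $x\le m$, let $w(x)=2$ if $\{x\}\cup L_m$ is dependent, and $w(x)=1$ otherwise. Let $t=2$. Note that $w(m)=1$. Sets of weight at most $1$ are independent by definition. A set of weight at least $3$ contains three vertices of $[m]$, or it contains a vertex $x$ of weight $2$ and another vertex of $[m]$. It is dependent in both cases, since in the second $\{x,m\}$ is dependent by Lemma~\ref{lem:break}(i). Tight subsets of $[m]$ have one or two elements.

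\medskip
From now on, assume that $\{a,b\}$ is independent and that neither $c$ nor $d$ is a break. By Lemma~\ref{lem:break}(iii), $\{b,c,e\}$ is dependent. As $\{a,b\}$ and $\{c,d,e,f\}$ are independent, $2$-asummability gives:
\begin{equation}\label{eq:star}
\text{$\{a,c,f\}$ and $\{b,d,e\}$ are not both dependent.}
\end{equation}
It follows that $e$ is a break. Indeed, otherwise $\{b,c,f\}$ is dependent by Lemma~\ref{lem:break}(iii), and so is $\{a,c,f\}$. Lemma~\ref{lem:break}(ii) with $p=c$ then shows that $\{b,d,e,f\}$ is dependent. By (O2) so is $\{b,d,e\}$, contrary to~\eqref{eq:star}.

In the two remaining cases we take $m=e$ and write $L=L_e$. By Lemma~\ref{lem:break}(i), if $x<e$ and $\{x\}\cup L$ is dependent, then $x$ forms a dependent pair with every other vertex of $[e]$.

\case{3} $\{b,d,e\}$ is dependent.

Let $t=14$ and $w(c)=w(d)=w(e)=4$. For $x\le b$ let
\[
w(x)=\begin{cases}14&\text{if $\{x\}\cup L$ is dependent,}\\
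10&\text{if $\{x\}\cup L$ is independent and $\{x,c\}\cup L$ is dependent,}\\
7&\text{otherwise.}\end{cases}
\]
By~\eqref{eq:star} and (O2), $w(b)=7$.

A set $X\subseteq[e]$ of weight less than $14$ is a subset of $\{c,d,e\}$, or a single vertex of weight $10$, or a vertex of weight $7$ together with at most one of $c,d,e$. In each case $X\cup L$ is independent.

Every triple in $[e]$ other than $\{c,d,e\}$ is dependent and has weight at least $15$. Hence tight subsets of $[e]$ have one or two elements, and it remains to check pairs of weight more than $14$. Such a pair contains a vertex of weight $14$, in which case it is dependent, or it is a pair $\{x,y\}\subseteq[b]$ with $w(x)=10$. In the latter case $x\ne b$, the sets $\{x,c,f\}$ and $\{b,d,e\}$ are dependent, and $\{c,d,e,f\}$ is independent. So $\{x,b\}$ is dependent by $2$-asummability, and so is $\{x,y\}$.

\case{4} $\{b,d,e\}$ is independent.

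Now $\{b,d,e\}\cup L$ is independent and $\{b,c,e\}$ is dependent, so $\{c\}\succ\{d\}\cup L$. Let $t=4$ and $w_0(d)=w_0(e)=1$. For $x\le c$ let
\[
w_0(x)=\begin{cases}4&\text{if $\{x\}\cup L$ is dependent,}\\
3&\text{if $\{x\}\cup L$ is independent and $\{x,d\}\cup L$ is dependent,}\\
2&\text{otherwise.}\end{cases}
\]
Note that $w_0(c)=2$. Sets of weight at most $3$ are independent, by these definitions and because $L_b$ is independent. A set of weight at least $5$ contains one of the following dependent sets:
\begin{itemize}
\item a vertex of weight $4$ and another vertex of $[e]$;
\item a vertex $x$ of weight $3$ and another vertex of $[c]$ (here $\{x,c\}$ is dependent, by Lemma~\ref{lem:exchange} and $\{c\}\succ\{d\}\cup L$);
\item a vertex $x$ of weight $3$ together with $d$ and $e$ (here $\{x,d,f\}$ is dependent);
\item two vertices of $[c]$ and a third vertex of $[e]$ (here we use that $\{b,c,e\}$ is dependent).
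\end{itemize}
Thus $(w_0,4)$ is weakly separating. The tight subsets of $[e]$ have weight patterns $4$, $3+1$, $2+2$ and $2+1+1$, and we must eliminate the last one.

Take $u$ from the Pair Lemma with $z=e$, and put $\theta=(u(d)+1)/2$. Define $v$ on $[e]$ by $v(x)=\theta$, $u(x)$, $-\theta$ or $0$, according as $w_0(x)=1$, $2$, $3$ or $4$. Let $v=0$ on $L$. Consider $X\cup Y$, where $X\subseteq[e]$ is tight and $Y\subseteq L$.

For the patterns $4$ and $3+1$ we have $v(X)=0$. For the pattern $2+2$ we have $v(X)=u(X)$. By (3) and (4), this is non-negative if $X\cup Y$ is dependent and non-positive otherwise. For $X=\{x,d,e\}$ we have $v(X)=u(x)+u(d)+1$. By (1), (2) and (O2), this is positive if $X\cup Y$ is dependent and negative otherwise. Hence $(w_0+\varepsilon v,4)$ is an $e$-approximation for small $\varepsilon>0$.
\end{proof}

\subsection{Adding a block}

Fix $m\ge1$ and put $z=m+1$. Let $p$ be the smallest break with $p\ge z$, and let $B=\{z,\dots,p\}$ and $L=L_p$. We first find weights on $B$ that suit all single vertices of $[m]$ at once.

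\begin{lemma}\label{lem:block}
There are a function $v$, positive on $B$ and zero elsewhere, and numbers $\tau_h$ for $h\in[m]$, such that for all $h\in[m]$ and $Y\subseteq L_m$:
\begin{itemize}
\item if $v(Y)>\tau_h$, then $\{h\}\cup Y$ is dependent;
\item if $v(Y)<\tau_h$, then $\{h\}\cup Y$ is independent;
\item if $v(Y)=\tau_h$, then $|Y\cap B|\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\{h\}\cup L$ is dependent, then so is $\{h,p\}$, and $\tau_h=0$ works for every $v$. If $\{h\}\cup L_m$ is independent, then $\tau_h=v(B)+1$ works for every $v$. Call the remaining vertices $h\in[m]$ \emph{active}. For an active $h$, the set $\{h\}\cup L$ is independent and $\{h,z,z+1\}$ is dependent.

Let $h$ be active and suppose that $|B|\ge3$. If $z\le x\le p-2$ and $\{h,x,x+1\}$ is dependent, then repeated use of Lemma~\ref{lem:break}(iii) shows that $\{h,x,p\}$ is dependent. If also $x+2<p$, then Lemma~\ref{lem:break}(ii), applied at $x$, and (O2) show that $\{h,x+1,x+2\}$ is dependent. By induction, $\{h,p-2,p\}$ is dependent.

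Consequently, whatever the size of $B$, an active vertex forms a dependent triple with every pair in $B$, with the possible exception of $\{p-1,p\}$ when $|B|\ge3$. Call it \emph{exceptional} if this exception occurs. If no vertex is exceptional, take $v=1$ on $B$ and $\tau_h=1$ for all active $h$.

Suppose now that there are exceptional vertices. For each such vertex $g$, the set $\{g,p-1,p\}\cup L$ is independent, while $\{g,p-2,p\}$ is dependent. Therefore
\begin{equation}\label{eq:gap}
\{p-2\}\succ\{p-1\}\cup L.
\end{equation}
Let $Q$ be the set of all $x\in B$ such that $\{g,x\}\cup L$ is dependent for some exceptional $g$. Then $p-1,p\notin Q$, and $\{x\}\succ\{p-1,p\}$ for all $x\in Q$. Let $v=7$ on $Q$, $v=3$ on $\{p-1,p\}$, and $v=5$ on the rest of $B$. The pair $\{p-1,p\}$ has weight $6$, and every other pair in $B$ has weight at least $8$.

If $h$ is exceptional, take $\tau_h=7$. When $v(Y)<7$, the set $Y\cap B$ is contained in $\{p-1,p\}$ or is a single vertex outside $Q$, so $\{h\}\cup Y$ is independent. When $v(Y)>7$, the set $Y\cap B$ contains a pair other than $\{p-1,p\}$, so $\{h\}\cup Y$ is dependent.

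Let $h$ be active and not exceptional. Then $\{h,p-1,p\}$ is dependent, so by Lemma~\ref{lem:exchange}, $\{h,x\}$ is dependent for every $x\in Q$. Thus $\{h\}\cup Y$ is dependent whenever $v(Y)\ge6$. If $\{h,p-2\}$ is dependent, the same holds when $v(Y)=5$, and we take $\tau_h=3$. Otherwise $\{h,p-1\}\cup L$ is independent by~\eqref{eq:gap} and Lemma~\ref{lem:exchange}, and we take $\tau_h=5$.

No subset of $B$ with two or more elements has weight $3$, $5$ or $7$, so the last requirement also holds.
\end{proof}

\begin{lemma}\label{lem:step}
If there is an $m$-approximation, then there is a $p$-approximation.
\end{lemma}

\begin{proof}
Let $(w,t)$ be an $m$-approximation. Take $v$ and $\tau_h$ from Lemma~\ref{lem:block}, and $u$ from the Pair Lemma for $z=m+1$. Define $v'=v$ on $L_m$, and for $x\in[m]$ let
\[
v'(x)=\begin{cases}-\tau_x&\text{if $w(x)=t$,}\\ v(B)\,u(x)&\text{otherwise.}\end{cases}
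\]
We show that $(w+\varepsilon v',t)$ is a $p$-approximation for small $\varepsilon>0$. The new weights are positive on $[p]$ and zero on $L$. It suffices to examine the sets $X\cup Y$, where $X\subseteq[m]$ is tight for $(w,t)$ and $Y\subseteq L_m$.

If $X=\{h\}$, then $v'(X\cup Y)=v(Y)-\tau_h$. By Lemma~\ref{lem:block}, this has the required sign, and it vanishes only if $X\cup Y$ has at most two elements in $[p]$.

If $|X|=2$, then neither element of $X$ has weight $t$, and so
\[
v'(X\cup Y)=v(B)\,u(X)+v(Y).
\]
Suppose first that $Y\cap B=\emptyset$. Then $v(Y)=0$ and $Y\subseteq L_z$, so (3) and (4) give the required sign. Moreover, $X\cup Y$ has only two elements in $[p]$.

Suppose next that $Y$ meets $B$, so that $0<v(Y)\le v(B)$. If $X\cup\{z\}$ is independent, then so is $X\cup Y$ by (O2), and (2) gives $v'(X\cup Y)<0$. If $X\cup\{z\}$ is dependent, then so is $X\cup Y$ by Lemma~\ref{lem:break}(iii). When $B=\{z\}$, condition (1) gives $v'(X\cup Y)>0$. When $|B|\ge2$, the set $X\cup\{z+1\}$ is dependent, so $u(X)\ge0$ by (3), and again $v'(X\cup Y)>0$.
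\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemmas~\ref{lem:start} and~\ref{lem:step}, there is an $m$-approximation $(w,t)$ with $m\ge n+3$. Let $D=\{n+1,n+2,n+3\}$. For $X\subseteq[n]$, the set $X\cup D$ has at least three elements and so is not tight. Hence $X$ is dependent if and only if $w(X)>t-w(D)$. Taking $X=\emptyset$ shows that $t-w(D)\ge 0$. Thus $\HH$ is threshold.
\end{proof}

\section{Hypergraphs of rank at least four}\label{sec:four}

For $A=(a_{ij})\in\Z^{m\times d}$ with $m,d\ge1$, let
\[
\sigma(A)=m+d+\sum_{i,j}\lceil\log_2(1+|a_{ij}|)\rceil .
\]
Inequalities between vectors are meant coordinatewise.

\begin{theorem}\label{thm:universal}
Fix $r\ge4$. Given an integer matrix $A$ with $d$ columns, one can construct in logarithmic space an $r$-uniform hypergraph with $O(\sigma(A))$ vertices, and vertices $\alpha_{j1},\dots,\alpha_{j4}$ for $j\in[d]$, with the following property. As $(w,t)$ ranges over all separating structures, the vectors $x$ given by
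\begin{equation}\label{eq:map}
x_j=w(\alpha_{j1})-w(\alpha_{j2})+w(\alpha_{j3})-w(\alpha_{j4})
\end{equation}
range over exactly the solutions of $Ax>0$. In particular, the hypergraph is threshold if and only if $Ax>0$ is feasible.
\end{theorem}

\subsection{From inequalities to signed triangles}

We first make the coefficients small. Suppose that $|a_{ij}|$ has $\ell\ge1$ binary digits. Let $y_0$ stand for $\operatorname{sgn}(a_{ij})x_j$, introduce new variables $y_1,\dots,y_{\ell-1}$, and add the inequalities $2y_k-y_{k+1}>0$ for $0\le k\le\ell-2$. In row $i$, replace $a_{ij}x_j$ by the sum of the $y_k$ over the positions $k$ of the ones in $|a_{ij}|$.

The new inequalities force $y_k\le2^ky_0$, and allow all $y_k$ to be arbitrarily close to these bounds. So, after doing this for all entries, the new solution set projects exactly onto the old one. It therefore suffices to give a construction with $O(m+d+\sum_{i,j}|a_{ij}|)$ vertices.

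We build a graph $\Gamma$, whose vertices we call \emph{nodes}, in three steps.

\begin{enumerate}
\item Take $d$ cycles $Z_j=(o,p_j,q_j,r_j,o)$ that have only the node $o$ in common. Give $o$ and all $q_j$ color $0$, and give all $p_j$ and $r_j$ color $1$.

\item For each row $i$, let $W_i=(v_0,\dots,v_{\ell-1},v_0)$ be the closed walk from $o$ that, for $j=1,\dots,d$, runs $|a_{ij}|$ times around $Z_j$, forwards or backwards according to the sign of $a_{ij}$. For a zero row, let it run around $Z_1$ once in each direction. Add a cycle $R_i=(v'_0,\dots,v'_{\ell-1},v'_0)$ on $\ell$ new nodes, and add the \emph{rungs} $v_kv'_k$. Give $v'_k$ the color in $\{0,1\}$ different from that of $v_k$. The \emph{cells} of row $i$ are $R_i$ and the $\ell$ cycles
\[
(v_k,v_{k+1},v'_{k+1},v'_k,v_k),\qquad k\in\Z/\ell\Z,
\]
each traversed in the direction shown.

\item For each cell, add a new node of color $2$, its \emph{apex}, and join it by \emph{spokes} to all nodes of the cell.
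\end{enumerate}

After the second step the graph is simple and bipartite, and every cell is an induced cycle. Hence the triangles of $\Gamma$ are precisely those formed by an edge of a cell and the apex of that cell.

Orient every edge from color $c$ to color $c+1$ modulo $3$, and call the oriented edges \emph{arcs}. Every triangle becomes a directed cycle, and we regard it as a set of three arcs. A triangle is \emph{positive} if its cell traverses its non-spoke arc forwards, and \emph{negative} otherwise. The signs alternate around each cell.

For a real function $\varphi$ on the arcs and a walk $W$, let $\varphi\langle W\rangle$ be the sum of $\varphi$ along $W$, with a minus sign for arcs traversed backwards. Put $x(\varphi)_j=\varphi\langle Z_j\rangle$. Since spokes cancel, every cell $C$ satisfies
\begin{equation}\label{eq:cell}
\varphi\langle C\rangle=\sum_{\Delta\text{ positive}}\varphi(\Delta)-\sum_{\Delta\text{ negative}}\varphi(\Delta),
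\end{equation}
where $\Delta$ ranges over the triangles of $C$. Since rungs and edges of $R_i$ cancel,
\begin{equation}\label{eq:row}
\sum_{C\text{ a cell of row }i}\varphi\langle C\rangle=\varphi\langle W_i\rangle=(Ax(\varphi))_i .
\end{equation}

\begin{lemma}\label{lem:triangles}
\begin{enumerate}[(i)]
\item If $\varphi(\Delta)>0$ for all positive triangles and $\varphi(\Delta)\le0$ for all negative triangles, then $Ax(\varphi)>0$.
\item If $Ax>0$, then there is $\varphi$ with $x(\varphi)=x$ such that $\varphi(\Delta)>0$ for all positive triangles and $\varphi(\Delta)<0$ for all negative triangles.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from~\eqref{eq:cell} and~\eqref{eq:row}, as every cell has a positive triangle.

For (ii), give the arc $op_j$ the value $x_j$. Give the other arcs of $Z_j$ and all rungs the value zero. For row $i$, put $\delta=(Ax)_i/(\ell+1)>0$ and define $\varphi$ on $R_i$ by
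\[
\varphi\langle v'_k,v'_{k+1}\rangle=\varphi\langle v_k,v_{k+1}\rangle-\delta .
\]
Then $\varphi\langle C\rangle=\delta$ for all $\ell+1$ cells $C$ of the row.

For a cell $(c_0,\dots,c_{h-1},c_0)$ with apex $s$, define $\varphi$ on the spokes by $\varphi\langle s,c_0\rangle=0$ and
\[
\varphi\langle s,c_{k+1}\rangle=\varphi\langle s,c_k\rangle+\varphi\langle c_k,c_{k+1}\rangle-\delta/h .
\]
This is consistent around the cell. It gives $\varphi(\Delta)=\delta/h$ for its positive triangles and $\varphi(\Delta)=-\delta/h$ for its negative ones.
\end{proof}

\subsection{From signed triangles to a hypergraph}

We next give a sign to every set of three arcs, in a way that imposes no further condition on $x$. Number the nodes $1,2,\dots$, and for an arc from $p$ to $q$ put $\beta(pq)=4^q-4^p$. For a set $S$ of three arcs,
\[
\beta(S)=\sum_{q}\bigl(\deg^{\rm in}_S(q)-\deg^{\rm out}_S(q)\bigr)4^q .
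\]
All coefficients have absolute value at most $3$. So $\beta(S)=0$ only if all of them vanish, which happens exactly when $S$ is a triangle. If $S$ is not a triangle, call it \emph{positive} when $\beta(S)>0$ and \emph{negative} when $\beta(S)<0$. This sign is that of the last non-zero coefficient, so it can be read from $\Gamma$ without computing $\beta$.

Let $\HH(A)$ be the $4$-uniform hypergraph whose vertices are the arcs of $\Gamma$ and one further vertex $z$. Its hyperedges are
\begin{itemize}
\item all sets of four arcs, and
\item all sets $S\cup\{z\}$, where $S$ is a positive set of three arcs.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let first $r=4$. The hypergraph $\HH(A)$ has the required number of vertices. Both the reduction of the coefficients and the construction need only a bounded number of counters of logarithmic length. Let $\alpha_{j1},\dots,\alpha_{j4}$ be the arcs of $Z_j$ in order. They are traversed alternately forwards and backwards, so~\eqref{eq:map} says $x=x(w)$. Note that $x(\varphi)$ does not change when a constant or a multiple of $\beta$ is added to $\varphi$.

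Let $(w,t)$ be a separating structure, and put $\varphi(\alpha)=w(\alpha)-(t-w(z))/3$ for each arc $\alpha$. For a triangle $\Delta$ we have $\varphi(\Delta)=w(\Delta\cup\{z\})-t$. So Lemma~\ref{lem:triangles}(i) applies and gives $Ax(w)=Ax(\varphi)>0$.

Conversely, let $Ax>0$ and take $\varphi$ from Lemma~\ref{lem:triangles}(ii). Put $\psi=\Lambda\beta+\varphi$, where $\Lambda>3\max|\varphi|$. Then $\psi(S)$ has the sign of $S$ for every set $S$ of three arcs. Choose $M>8\max|\psi|$ and set
\begin{equation}\label{eq:weights}
w(\alpha)=M+\psi(\alpha),\qquad w(z)=M/2,\qquad t=7M/2 .
\end{equation}
A set with at least four arcs has weight more than $t$. A set consisting of at most three arcs, or of $z$ and at most two arcs, has weight less than $t$. Finally, $w(S\cup\{z\})=t+\psi(S)$ for every set $S$ of three arcs. Hence $(w,t)$ is a separating structure, and $x(w)=x$.

For $r>4$, add the same set $D$ of $r-4$ new vertices to all hyperedges. A separating structure $(w,t)$ of the new hypergraph restricts to one of $\HH(A)$, with threshold $t-w(D)$. Conversely, a separating structure $(w,t)$ of $\HH(A)$ extends to the new hypergraph: give each new vertex a weight $N$ larger than the total old weight, and use the threshold $t+(r-4)N$.
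\end{proof}

\begin{remark}
A weaker notion for $r$-uniform hypergraphs, studied in~\cite{KR,DO}, requires the weights to separate the hyperedges only from the other sets of size $r$. The proof above, applied to the hypergraph of positive triples, shows that this notion is universal already for $r=3$. The inequalities for independent sets of other sizes are thus essential in Theorem~\ref{thm:three}.
\end{remark}

\subsection{Minimal obstructions with long certificates}

\begin{theorem}\label{thm:long}
For every $d\ge2$ there is a $4$-uniform hypergraph with $O(d)$ vertices that is not threshold, although it is $2^d$-asummable and all its proper induced subhypergraphs are threshold.
\end{theorem}

\begin{proof}
Let $A$, with rows numbered $0,\dots,d$, be the matrix of the infeasible system
\[
-x_1>0,\qquad x_j-2x_{j+1}>0\quad(1\le j<d),\qquad x_d>0 .
\]
Build $\HH(A)$ directly from $A$, without reducing the coefficients. It has $O(d)$ vertices and is not threshold. Consider any certificate, of length $s$.

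The pair~\eqref{eq:weights} with $\psi=\beta$ weakly separates $\HH(A)$, and its tight sets are exactly the sets $\Delta\cup\{z\}$ with $\Delta$ a triangle. The two sides of the certificate have the same total weight, so all its sets are tight. Let $\mu(\Delta)$ be the number of occurrences of $\Delta\cup\{z\}$. Positive triangles occur only on the dependent side, and negative triangles only on the independent side.

Each spoke, rung, and edge of a cycle $R_i$ lies in exactly two triangles, and these have opposite signs. So they have the same value of $\mu$. It follows that $\mu$ takes a single value $y_i$ on all triangles of row $i$. By~\eqref{eq:cell} and~\eqref{eq:row}, every $\varphi$ satisfies
\[
0=\sum_{\Delta\text{ positive}}\mu(\Delta)\varphi(\Delta)-\sum_{\Delta\text{ negative}}\mu(\Delta)\varphi(\Delta)=y^{\mathsf T}Ax(\varphi).
\]
Hence $y^{\mathsf T}A=0$, which means that $y_j=2^{j-1}y_0$ for $1\le j\le d$. As $y\ne0$, all $y_i$ are positive. Every row has more than one positive triangle, so $s>\sum_iy_i\ge2^d$.

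Moreover, every arc lies in a triangle, so the certificate uses every vertex. By Theorem~\ref{thm:CE}, all proper induced subhypergraphs are threshold.
\end{proof}

\section{Algorithmic aspects}\label{sec:algo}

\subsection{Rank at most three}

\begin{theorem}\label{thm:alg}
Let $\HH=(V,E)$ have $n$ vertices and rank at most three. Whether $\HH$ is threshold can be decided by $O(|E|^2)$ tests of whether a given set is a hyperedge. If it is, an integral separating structure with $O(n\log n)$ bits per number can be found in polynomial time, using only such tests, integer arithmetic, and $O(n)$ shortest path computations.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:three} and Lemma~\ref{lem:edges}, it suffices to try, for each pair of hyperedges, the boundedly many ways of redistributing their elements into two sets.

To find weights, follow Section~\ref{sec:three}. If $S\succ T$, then a witness $Z$ can be chosen inside a hyperedge. So the order of the vertices, the breaks, and all case distinctions can be determined in polynomial time.

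The system in the Pair Lemma reduces to shortest paths by the usual doubling of variables (see, e.g.,~\cite{Mine}). Introduce potentials $\pi(x^+)$ and $\pi(x^-)$ for $x\in[z-1]$. Replace each bound on $u(x)+u(y)$ by the same bound on both $\pi(x^+)-\pi(y^-)$ and $\pi(y^+)-\pi(x^-)$. A solution $u$ gives the solution $\pi(x^\pm)=\pm u(x)$, and a solution $\pi$ gives the solution $u(x)=(\pi(x^+)-\pi(x^-))/2$.

This system of difference constraints is feasible and has integer bounds. So, in its constraint digraph, every cycle has non-negative length, and a cycle containing a strict constraint has length at least $1$. A simple cycle has fewer than $2z$ arcs. We may therefore replace every strict bound by a non-strict bound that is tighter by $1/(2z)$, without creating a negative cycle. The Bellman--Ford algorithm then yields a solution $u$ whose values are multiples of $1/(4z)$ of absolute value $O(z)$.

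Thus each perturbation in Section~\ref{sec:three} becomes integral after multiplication by $8z$, and its values are then $n^{O(1)}$. We keep $(w,t)$ integral by multiplying it by an integer larger than the sum of the absolute values of this perturbation, and then adding the perturbation to $w$. There are $O(n)$ steps, each adding $O(\log n)$ bits.
\end{proof}

\subsection{Rank at least four}

\begin{theorem}\label{thm:hard}
For every fixed $r\ge4$, recognizing $r$-uniform threshold hypergraphs is equivalent, under logarithmic space reductions, to deciding the feasibility of systems of linear inequalities with integer coefficients. In particular, it is $\mathsf P$-complete.
\end{theorem}

\begin{proof}
Consider an integer system $Cx\le b$. If it is infeasible, then Farkas' lemma and Cramer's rule give an integral vector $y\ge0$ with $y^{\mathsf T}C=0$, $y^{\mathsf T}b\le-1$ and $\sum_iy_i\le N$. Here we can take $N=2^k$, where $k$ is a fixed polynomial in the input length~\cite[Chapter~10]{Schrijver}. It follows that $Cx\le b$ is feasible if and only if the homogeneous system
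\[
NCx<(Nb+\mathbf 1)x_0,\qquad x_0>0
\]
is feasible. Indeed, a solution of the first system solves the second with $x_0=1$. If the first is infeasible, then multiplying the second by $y^{\mathsf T}$ gives $0<(Ny^{\mathsf T}b+\sum_iy_i)x_0\le0$.

Theorem~\ref{thm:universal} now reduces feasibility to recognition. Feasibility is $\mathsf P$-hard under logarithmic space reductions~\cite{DLR}, and recognition belongs to $\mathsf P$ by Theorem~\ref{thm:PS}. This gives both the reverse reduction and $\mathsf P$-completeness.
\end{proof}

The reduction also transfers solutions. From any separating weights, formula~\eqref{eq:map} recovers a solution of $Ax>0$ with three additions or subtractions per coordinate.

\section{Connected-domishold and total domishold graphs}\label{sec:dom}

Theorems~\ref{thm:CM} and~\ref{thm:three} give the following characterizations.

\begin{corollary}\label{cor:easy}
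Let $G$ be a connected graph with at least two vertices.
\begin{enumerate}
\item If every minimal cutset of $G$ has at most three vertices, then $G$ is CD if and only if $\mathcal C(G)$ is $2$-asummable.
\item If every minimal neighborhood of $G$ has at most three vertices, then $G$ is TD if and only if $\mathcal N(G)$ is $2$-asummable.
\end{enumerate}
\end{corollary}

In both cases the hyperedges can be listed by examining all sets of at most three vertices, so Theorem~\ref{thm:alg} gives a purely combinatorial recognition algorithm.

The first part applies to split graphs in which all vertices of the independent side have degree at most three. Indeed, removing a cutset from a split graph isolates some vertex of the independent side, so every minimal cutset is the neighborhood of such a vertex. One more neighbor changes the problem completely.

\begin{corollary}\label{cor:hard}
Recognizing CD graphs, and recognizing TD graphs, is $\mathsf P$-complete for connected split graphs in which all vertices of the independent side have degree four.
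\end{corollary}

\begin{proof}
The split-incidence graph of a $4$-uniform hypergraph has this form and can be built in logarithmic space. Apply Theorems~\ref{thm:CM} and~\ref{thm:hard}.
\end{proof}

\section{Proof of Lemma~\ref{lem:pair} (Pair Lemma)}\label{sec:proof}

We use the assumptions and notation of Section~\ref{sec:three}. A pair $P\subseteq[z-1]$ has \emph{type} $i$ if it satisfies the hypothesis of condition $(i)$ in the lemma. A pair may have several types. Odd types impose lower bounds on $u(P)$, and even types impose upper bounds.

Let $F$ be the graph on $[z-1]$ whose edges are the pairs of type~1. Its non-edges are the pairs of type~2. A pair $P$ of type~3 is an edge, since $P\cup\{z+1\}$ is dependent by (O2). By (O1), the neighborhoods in $F$ are nested, and so for distinct $x$ and $y$,
\begin{equation}\label{eq:nested}
\deg x\ge\deg y\quad\Longleftrightarrow\quad N(y)\setminus\{x\}\subseteq N(x)\setminus\{y\}.
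\end{equation}

\begin{claim}\label{cl:deg}
If $\{y,s\}$ has type $2$ or $4$ and $\{s,x\}$ has type $3$, then $\deg x\ge\deg y$. For type $2$ the inequality is strict.
\end{claim}

\begin{proof}
For type~2 we have $s\in N(x)\setminus N(y)$, and~\eqref{eq:nested} applies. For type~4 we may assume that $x\ne y$. Then $Z=\{s\}$ witnesses $\{x\}\cup L_z\succ\{y\}$. If $s'\in N(y)\setminus\{x\}$, then $\{s',y,z\}$ is dependent. By Lemma~\ref{lem:exchange}, so is $\{s',x,z\}\cup L_z$. Hence $s'\in N(x)$ by (O2).
\end{proof}

Suppose that the required function $u$ does not exist. By Motzkin's transposition theorem~\cite[Section~7.8]{Schrijver}, some non-negative integer combination of the inequalities is contradictory. This gives a finite multiset of pairs, each labeled with one of its types, such that:
\begin{itemize}
\item every vertex lies in as many pairs with an odd label as with an even label;
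\item $n_2\ge\max\{n_1,1\}$, where $n_i$ is the number of pairs labeled $i$.
\end{itemize}
To see the second condition, note that summing the inequalities gives $0\ge n_2-n_1$, and that this inequality is strict if $n_1+n_2>0$.

Call such a multiset an \emph{obstruction}, and choose one of minimum size. By the first condition, it decomposes into closed walks along which odd and even labels alternate. At least one of these walks satisfies the second condition. By minimality, the obstruction is a single such walk $W$.

\begin{claim}\label{cl:twice}
No pair occurs in $W$ with both an odd and an even label.
\end{claim}

\begin{proof}
Such a pair is an edge of $F$, so its even label is $4$. Deleting the two occurrences leaves a smaller obstruction.
\end{proof}

\begin{claim}\label{cl:one}
$n_1\ge1$.
\end{claim}

\begin{proof}
Otherwise all odd labels are $3$. By Claim~\ref{cl:deg}, the degree does not decrease as we move around $W$ two steps at a time, starting with an even label. It increases at least once, since $n_2\ge1$. This is impossible on a closed walk.
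\end{proof}

\begin{claim}\label{cl:adjacent}
A pair labeled $1$ and a pair labeled $2$ are never joined in $W$ by a non-empty segment in which all labels are $3$ or $4$.
\end{claim}

\begin{proof}
Suppose that $W$, read in a suitable direction, contains $s,y,\dots,x,s'$, where $\{s,y\}$ has label~1, $\{x,s'\}$ has label~2, and the segment from $y$ to $x$ is as described. The labels on this segment are $4,3,\dots,4,3$. So $\deg x\ge\deg y$ by Claim~\ref{cl:deg}.

If $x\ne s$, then $\{s,x\}$ is an edge of $F$; this is trivial for $x=y$ and follows from~\eqref{eq:nested} otherwise. We can then replace the walk from $s$ to $x$ by this pair, labeled~1. Similarly, if $y\ne s'$, then $\{y,s'\}$ is a non-edge, and we can replace the walk from $y$ to $s'$ by this pair, labeled~2. Either replacement preserves $n_1$ and $n_2$ and gives a smaller obstruction. Thus $x=s$ and $y=s'$, contrary to Claim~\ref{cl:twice}.
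\end{proof}

If $n_2=1$, then $n_1=1$ by Claim~\ref{cl:one}. By Claim~\ref{cl:adjacent}, $W$ then has length two, which contradicts Claim~\ref{cl:twice}. So $n_2\ge2$.

By Claims~\ref{cl:one} and~\ref{cl:adjacent}, some pair labeled~1 is adjacent in $W$ to a pair labeled~2. Thus $W$, read in a suitable direction, contains $x_0,x_1,x_2,x_3,x_4$, where $\{x_1,x_2\}$ has label~1 and $\{x_2,x_3\}$ has label~2. Since $\{x_1,x_2,z\}$ is dependent and $\{x_2,x_3,z\}$ is independent, we have $x_1<x_3$.

If $x_0\ne x_3$, then by (O1) the pair $\{x_0,x_3\}$ has the even type with which $\{x_0,x_1\}$ is labeled. It can therefore replace the walk from $x_0$ to $x_3$. If $x_1\ne x_4$, then $\{x_1,x_4\}$ has the odd type with which $\{x_3,x_4\}$ is labeled, and it can replace the walk from $x_1$ to $x_4$. Either replacement decreases both $n_1$ and $n_2$ by one. As $n_2\ge2$, it gives a smaller obstruction.

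Hence $x_0=x_3$ and $x_1=x_4$. But then $\{x_1,x_3\}$ occurs with both an even and an odd label, contrary to Claim~\ref{cl:twice}. This proves the Pair Lemma. \qed

\end{document}
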